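\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ex}{{\rm Ex}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tH}{\tau_c^{\rm HFB}(N)}
\newcommand{\tM}{\tau_c^{\rm MB}(N)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Blow-up Profile of Neutron Stars up to the Stability Threshold]{Blow-up Profile of Neutron Stars \\ up to the Exact Stability Threshold}
\author{Claude}
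\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collapse of $N$ gravitating relativistic fermions with $q$ spin states as $N\to\infty$. We prove that the critical interaction strength exceeds Chandrasekhar's value $\tau_c$ by $(\frac{27+2q}{27\pi}\tau_c^2+o(1))N^{-2/3}$, both in the Hartree--Fock--Bogoliubov theory and for the many-body Hamiltonian. The Hartree--Fock--Bogoliubov minimizers blow up with the Lane--Emden profile, strongly in $L^1\cap L^{4/3}$, however fast the threshold is approached. Approximate many-body ground states have the same profile when the distance to the threshold is much larger than $N^{-5/6}$.
\end{abstract}

\section{Introduction}

The standard quantum model of a neutron star consists of $N$ relativistic fermions, with mass $m>0$ and $q\geq1$ spin states, which attract each other by Newton's law. Its Hamiltonian is
$$
H_N=\sum_{i=1}^N\sqrt{-\Delta_{x_i}+m^2}-\kappa\sum_{1\leq i<j\leq N}|x_i-x_j|^{-1}
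$$
on $\bigwedge^NL^2(\R^3,\mathbb{C}^q)$. We put $\tau=\kappa N^{2/3}$ and let $E^{\rm MB}_\tau(N)$ be the infimum of $\langle\Psi,H_N\Psi\rangle$ over normalized $\Psi$ in $H^{1/2}$.

The star collapses when $\tau$ is too large. To leading order, the threshold is Chandrasekhar's constant $\tau_c$ \cite{Cha,LY87}, the best constant in
\begin{equation}\label{HLS}
\frac{\tau_c}{2}D(\rho)\leq K_{\rm cl}\|\rho\|_{L^{4/3}}^{4/3}\|\rho\|_{L^1}^{2/3},\qquad K_{\rm cl}=\frac34\Big(\frac{6\pi^2}{q}\Big)^{1/3}.
\end{equation}
Here $D(\rho)=D(\rho,\rho)$ and $D(\rho,\rho')=\iint\rho(x)\rho'(y)|x-y|^{-1}\dd x\dd y$. Up to multiples, translations and dilations, \eqref{HLS} has a unique non-negative optimizer $Q$ (see \cite[Appendix A]{LO} and \cite{LY87}). It is radial, decreasing and compactly supported. We normalize it by
\begin{equation}\label{norm}
\int Q=\frac12D(Q)=\frac{K_{\rm cl}}{\tau_c}\int Q^{4/3}=1,
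\end{equation}
and it then solves the Lane--Emden equation
\begin{equation}\label{LE}
Q=\frac{q}{6\pi^2}V_+^3,\qquad V:=\tau_c\Big(|\cdot|^{-1}\star Q-\frac23\Big).
\end{equation}
The blow-up profile will be
$$
Q_\Lambda(x)=\Lambda^3Q(\Lambda x),\qquad \Lambda=\frac34m\Big(\frac1{K_{\rm cl}}\int Q^{2/3}\Big)^{1/2}.
$$

In the Hartree--Fock--Bogoliubov (HFB) theory \cite{BLS,LL}, a state is a pair of operators $(\gamma,\alpha)=(\gamma^*,-\alpha^T)$ on $L^2(\R^3,\mathbb{C}^q)$ with
$$
0\leq\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix}\leq1,\qquad \tr\sqrt{1-\Delta}\,\gamma<\infty .
$$
In particular $\alpha\alpha^*\leq\gamma-\gamma^2$. With $\rho_\gamma$ the density of $\gamma$ and $\Ex(A)=\iint|A(x,y)|^2|x-y|^{-1}\dd x\dd y$, its energy is
$$
\cE^{\rm HFB}_\tau(\gamma,\alpha)=\tr\sqrt{-\Delta+m^2}\,\gamma-\frac\kappa2\big(D(\rho_\gamma)-\Ex(\gamma)+\Ex(\alpha)\big).
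$$
Let $E^{\rm HFB}_\tau(N)$ be the infimum under the constraint $\tr\gamma=N$. The exact stability thresholds of the two theories are
$$
\tH=\sup\{\tau:E^{\rm HFB}_\tau(N)>-\infty\},\qquad \tM=\sup\{\tau:E^{\rm MB}_\tau(N)>-\infty\}.
$$

Lieb and Yau \cite{LY87} proved that $\tM\to\tau_c$, and their lower bound has an error of order $N^{-1/9}$. Lenzmann and Lewin \cite{LL} proved that $\tH\to\tau_c$ and that HFB minimizers exist below the critical mass. Nguyen \cite{Ngu-HFB} showed that these minimizers blow up with the profile $Q_\Lambda$ when $\tau=\tau_c-N^{-\beta}$ and $0<\beta<1/9$. His convergence holds along a subsequence, and is strong in $L^r$ for $1\leq r<4/3$. Our first result covers the whole stable range.

\begin{theorem}[Blow-Up of HFB Minimizers]\label{thm:HFB}
Let $q\geq1$ and $m>0$. Let $\tau_N\to\tau_c$ be any sequence with $\delta_N:=\tH-\tau_N>0$. Then
\begin{equation}\label{energy}
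\frac{E^{\rm HFB}_{\tau_N}(N)}{N}=(2\Lambda+o(1))\,\delta_N^{1/2}.
\end{equation}
If $\tr\gamma_N=N$ and $\cE^{\rm HFB}_{\tau_N}(\gamma_N,\alpha_N)=(1+o(1))E^{\rm HFB}_{\tau_N}(N)$, then there are $y_N\in\R^3$ such that
\begin{equation}\label{profile}
\lim_{N\to\infty}\delta_N^{3/2}\rho_{\gamma_N}\big(\delta_N^{1/2}N^{1/3}x+y_N\big)=Q_\Lambda(x)
\end{equation}
strongly in $L^1\cap L^{4/3}(\R^3)$.
\end{theorem}

The second result locates the thresholds.

\begin{theorem}[Correction to the Chandrasekhar Limit]\label{thm:threshold}
Let $b_{\rm D}=\tau_c^2/\pi$, $b_{\rm S}=2q\tau_c^2/(27\pi)$ and $b=b_{\rm D}+b_{\rm S}$. Then
$$
\tH=\tau_c+(b+o(1))N^{-2/3},\qquad \tM=\tau_c+(b+o(1))N^{-2/3}.
$$
\end{theorem}

The third result concerns $H_N$ itself. By translation invariance, one can only expect a mixture of translates of the profile.

\begin{theorem}[Many-Body Blow-Up]\label{thm:MB}
Let $q\geq1$ and $m>0$. Let $\tau_N\to\tau_c$, and assume that $\delta_N:=\tM-\tau_N$ satisfies $N^{5/6}\delta_N\to\infty$. Then
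$$
\frac{E^{\rm MB}_{\tau_N}(N)}{N}=(2\Lambda+o(1))\,\delta_N^{1/2}.
$$
Let $\Psi_N$ be normalized with $\langle\Psi_N,H_N\Psi_N\rangle=(1+o(1))E^{\rm MB}_{\tau_N}(N)$, and let $\mu_N^{(k)}$ be the probability density of $\delta_N^{-1/2}N^{-1/3}(x_1,\dots,x_k)$ under $|\Psi_N|^2$. Then there are probability measures $\pi_N$ on $\R^3$ such that, for every $k\geq1$,
$$
\lim_{N\to\infty}\Big\|\mu^{(k)}_N-\int Q_\Lambda(\cdot-y)^{\otimes k}\dd\pi_N(y)\Big\|_{L^1(\R^{3k})}=0 .
$$
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $\tau_N=\tau_c-N^{-\beta}$ we have $\delta_N=N^{-\beta}+(b+o(1))N^{-2/3}$. Hence the formulas of \cite{Ngu-HFB}, which are \eqref{energy}--\eqref{profile} with $\tau_c-\tau_N$ in place of $\delta_N$, hold \emph{if and only if} $\beta<2/3$.

\item The strong $L^{4/3}$ convergence was left open in \cite{Ngu-HFB}, where it was linked to the conjectured sharp Lieb--Thirring inequality. Our proof does not use that conjecture.

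\item In both theories, the largest stable particle number is
$$
\Big(\frac{\tau_c}{\kappa}\Big)^{3/2}\Big(1+\frac{27+2q}{18\pi}\kappa+o(\kappa)\Big)\quad\text{as }\kappa\to0 .
$$
The upper bound in Theorem \ref{thm:threshold} comes from a Slater determinant, so the same holds in the Hartree--Fock theory.

\item We do not claim that the exponent $5/6$ in Theorem \ref{thm:MB} is optimal. The lower bound on the energy is proved for all $\delta_N>0$.
\end{itemize}
\end{remark}

The profile $Q_\Lambda$ was obtained in the Chandrasekhar theory in \cite{Ngu-Ch}. More recently, Chen, Guo, Nam and Ou Yang \cite{CGNO} settled the existence problem at the critical mass, and described the blow-up of Hartree--Fock minimizers at \emph{fixed} $N$ (see \cite{CGNO2} for Yukawa interactions). Their large $N$ formulas for the thresholds are of leading order, as are those of \cite{FHLS}. From \cite{CGNO} we borrow the idea of controlling $\tr(-\Delta)^{-1/2}\gamma$ by the decay of the density.

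The constants $b_{\rm D}$ and $b_{\rm S}$ are the analogues of the Dirac and Schwinger corrections for atoms \cite{FS,GS,Ivr}. For atoms, the fluctuations of the density increase the energy and can be dropped in a lower bound. Here they decrease it, and the main point is to control them. We do so by a stability estimate around $Q$, based on a response bound in the spirit of \cite{FLLS}. The many-body part also uses L\'evy-Leblond's device of freezing some particles \cite{Lev,LY87}, and particle-hole estimates similar to those of \cite{HPR}.

\medskip

\textbf{Organization of the paper.} Section \ref{sec:sc} contains the one-body semi-classical estimates, and Section \ref{sec:energy} the stability estimate. In Section \ref{sec:HFB} we prove Theorem \ref{thm:HFB} and the HFB part of Theorem \ref{thm:threshold}. Section \ref{sec:MB} treats the many-body theory.

\section{Semi-Classical Estimates}\label{sec:sc}

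Let $h=N^{-1/3}$ and $p=-i\nabla$. From now on, lengths are measured in units of $N^{1/3}$ and energies are per particle. We set $\varrho_\gamma=\rho_\gamma/N$, $T(\gamma)=N^{-1}\tr|hp|\gamma$ and
$$
W(\gamma,\alpha)=\frac12D(\varrho_\gamma)-\frac{\Ex(\gamma)-\Ex(\alpha)}{2N^2},\qquad W(\Psi)=\frac1{N^2}\sum_{i<j}\langle|x_i-x_j|^{-1}\rangle_\Psi .
$$
Functionals of $\gamma$ are applied to $\Psi$ through its one-body density matrix. The dilation $\gamma\mapsto\ell^3\gamma(\ell\cdot,\ell\cdot)$ multiplies $T$ and $W$ by $\ell$. In both theories, the dilated state has energy
\begin{equation}\label{dilate}
\ell(T-\tau W)+\ell^{-1}\cM_\ell,
\end{equation}
where
$$
\cM_\ell=\frac1N\tr m_\ell(hp)\gamma,\qquad m_\ell(\xi)=\frac{m^2}{\sqrt{|\xi|^2+m^2/\ell^2}+|\xi|}\leq m\ell .
$$
Hence each threshold equals $\inf T/W$.

We shall often use Daubechies' inequality $T(\gamma)\geq c\int\varrho_\gamma^{4/3}$ for $0\leq\gamma\leq1$ \cite{Dau}, and Kato's inequality $|x|^{-1}\leq\frac\pi2|p|$ \cite{Her}. The latter gives $\Ex(A)\leq\frac\pi2\tr|p|AA^*$. We also use the localization formula \cite{LY88}: for real, bounded, Lipschitz $f$,
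\begin{equation}\label{IMS}
f|hp|f-\frac12\big(f^2|hp|+|hp|f^2\big)=I_f,\qquad I_f(x,y)=\frac{h}{2\pi^2}\frac{(f(x)-f(y))^2}{|x-y|^4}.
\end{equation}

By \eqref{norm}--\eqref{LE} and Newton's theorem, $V$ is strictly decreasing in $|x|$ and positive exactly on $\Omega=\{|x|<3/2\}$. Moreover,
$$
-\Delta V=4\pi\tau_cQ,\qquad \int V_+Q=\frac43\tau_c,\qquad \frac{q}{24\pi^2}\int V_+^4=\frac{\tau_c}3 .
$$
The radial equation $-\Delta V={\rm const}\cdot V^3$ continues $V|_\Omega$ smoothly across $\partial\Omega$. The continuation exceeds $V$ by a non-negative term of order $(|x|-3/2)^5$. By gluing, we obtain a smooth function $U$ which equals $V$ on $\Omega$ and for large $|x|$, such that
$$
U\leq-c\,d\quad\text{and}\quad0\leq U-V\leq Cd^3\quad\text{outside }\Omega,\qquad d(x):=\min\{\dist(x,\Omega),1\}.
$$
Put $H=|hp|-U$, $\theta(\lambda)=\min\{\lambda,0\}$ and $\lambda_0=\tau_c/4$. Fix $R_0$ such that $U+2\lambda_0<0$ for $|x|\geq R_0-1$.

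\begin{proposition}[Sharp Weyl Asymptotics]\label{prop:Weyl}
Let $\Pi^\lambda=\one(H\leq\lambda)$.
\begin{itemize}
\item[(i)] Uniformly in $\lambda\leq\lambda_0$,
$$
\Big\|\varrho_{\Pi^\lambda}-\frac{q}{6\pi^2}(U+\lambda)_+^3\Big\|_{L^\infty}\leq Ch,\qquad\int_{|x|>R_0}\varrho_{\Pi^\lambda}\leq Ch^2 .
$$
\item[(ii)] If $\lambda=O(h)$, then $\int(U-V)\varrho_{\Pi^\lambda}=o(h^2)$.
\item[(iii)] If $\varphi_h$ is real and $\|\partial^\alpha\varphi_h\|_{L^\infty}\to0$ for every $|\alpha|\geq0$, then
$$
\frac1N\tr\theta(H-\varphi_h)=-\frac{q}{24\pi^2}\int(U+\varphi_h)_+^4+(b_{\rm S}+o(1))h^2 .
$$
\end{itemize}
\end{proposition}

As in \cite{DG}, the remainder in (iii) requires that periodic trajectories be rare.

\begin{lemma}[Non-Periodicity]\label{lem:orbits}
Consider the Hamiltonian flow of $|\xi|-V(x)$ on $\Sigma=\{|\xi|=V(x)>0\}$. Trajectories with $x\times\xi\neq0$ stay away from $\xi=0$, and the periodic ones among them fill a set of measure zero in $\Sigma$.
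\end{lemma}

\begin{proof}
The function $u(r)=rV(r)$ is analytic on $(0,3/2)$, vanishes at both ends, and has $u''=-4\pi\tau_crQ<0$. Let $r_0$ be its maximum point, and let $L=|x\times\xi|\in(0,u(r_0))$. Then $|\xi|\geq2L/3$, and $r=|x|$ oscillates between the two roots $r_\pm$ of $u=L$. The angle swept between them,
$$
\Theta(L)=\int_{r_-}^{r_+}\frac{L\,\dd r}{r\sqrt{u^2-L^2}},
$$
is analytic in $L$. Periodicity forces $\Theta(L)\in\pi\mathbb{Q}$, so it suffices to show that $\Theta$ is not constant.

On each monotone branch of $u$, we integrate $u/(r|u'|)$ against $L\,\dd u/(u\sqrt{u^2-L^2})$. As $L\to0$, this measure concentrates at $u=0$ with mass $\pi/2$. There $u/(r|u'|)$ tends to $1$ on the inner branch and to $0$ on the outer one. Thus $\Theta\to\pi/2$.

As $L\to u(r_0)$ we have $\Theta\to\pi r_0^{-1}(u/|u''|)^{1/2}(r_0)$. Since $Q$ is decreasing,
$$
u(r_0)=-r_0^2V'(r_0)=\tau_c\int_{|x|<r_0}Q\geq\frac13r_0^2|u''(r_0)| .
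$$
So this limit is at least $\pi/\sqrt3>\pi/2$.
\end{proof}

We now recall some semi-classical calculus on $L^2(\R^3)$. Let $0<\hbar,s\leq1$, let $Y$ be real, smooth and bounded, and put $A=s|\hbar p|-Y$ and $a(x,\xi)=s|\xi|-Y(x)$. By a \emph{cut-off} we mean $0\leq\chi\leq1$ in $C_c^\infty(\{(x,\xi):\xi\neq0\})$. Its Weyl quantization is $\chi^w$. The following facts are standard \cite{Rob,DS,Zwo} (see \cite{Gra} for the formula for $f_2$).
\begin{itemize}
\item[(S1)] For $f\in C_c^\infty(\R)$ we have $\tr f(A)\chi^w=(2\pi\hbar)^{-3}\int\chi\,(f(a)+\hbar^2f_2)+O(1)$, where, summing over repeated indices,
$$
f_2=-\tfrac18f''(a)a_{\xi_i\xi_j}a_{x_ix_j}-\tfrac1{24}f'''(a)\big(a_{\xi_i\xi_j}a_{x_i}a_{x_j}+a_{x_ix_j}a_{\xi_i}a_{\xi_j}\big).
$$
If $f(a)=0$ near $\supp\chi$, then $f(A)\chi^w=O(\hbar^\infty)$ in trace norm.
\item[(S2)] For $|t|\leq t_0$, with $t_0>0$ small, $e^{-itA/\hbar}\chi^w$ has the kernel
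$$
(2\pi\hbar)^{-3}\int e^{i((x-y)\cdot\xi-t\tilde a(t,x,\xi))/\hbar}\beta(t,x,\xi;\hbar)\dd\xi+O(\hbar^\infty).
$$
Here $\tilde a=a+O(t)$ is smooth, $\beta\sim\sum\hbar^j\beta_j$ is supported near $\supp\chi$, and $\beta_0|_{t=0}=\chi$. Composing on the left with a smooth function of $\hbar p$ preserves this form.
\item[(S3)] If the flow of $a$ at time $t$ moves $\supp\chi$ off itself, without meeting $\xi=0$ on the way, then $\tr e^{-itA/\hbar}\chi^w=O(\hbar^\infty)$, locally uniformly in $t$.
\end{itemize}
These facts are usually stated for smooth symbols. To apply them to $A$, take $a'\in C_c^\infty$ equal to $a$ near the trajectories involved. Then $A-(a')^w$ is $O(\hbar^\infty)$ microlocally there, so Duhamel's formula gives $e^{-itA/\hbar}\chi^w=e^{-it(a')^w/\hbar}\chi^w+O(\hbar^\infty)$ in trace norm. The estimates are uniform in $s$ and $Y$, as long as $Y(0)$ and all derivatives of $Y$ of positive order stay bounded.

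\begin{lemma}[Local Expansions]\label{lem:local}
\begin{itemize}
\item[(a)] Let $|Y|\leq C$. Let $\tilde\chi$ be a cut-off equal to one near $\supp\chi$, with $|\nabla a|\geq c$ on $\supp\tilde\chi$. Then $\int\chi f_2=\int fe_2$ for a smooth function $e_2$, and
$$
\Big|\tr\theta(A)\chi^w-(2\pi\hbar)^{-3}\Big(\int\chi\theta(a)+\hbar^2\int\theta e_2\Big)\Big|\leq\frac{C}{t_1^2\hbar}\Big(\int\tilde\chi^2\delta(a)+o(1)\Big)
$$
with $t_1=t_0$. One may take any $t_1\geq t_0$ if the trajectories from $\supp\tilde\chi$ avoid $\xi=0$ for $|t|\leq t_1$ and do not close up for $t_0\leq|t|\leq t_1$. The constant $C$ is independent of $t_1,\chi,\tilde\chi$, and $o(1)$ is bounded and tends to zero with $\hbar$.
\item[(b)] Let $s=1$, and let $\phi\in C_c^\infty(\R^3\setminus\{0\})$ and $\phi_1\in C_c^\infty(\R^3)$ be real. Define a measure by $\nu(f)=\langle\phi_1(\hbar p)\delta_0,f(A)\phi(\hbar p)\delta_0\rangle$. The bound
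\begin{equation}\label{window}
|\nu|(I)\leq C\hbar^{-2}\quad\text{for all intervals $I$ of length }\hbar
\end{equation}
holds if $\phi_1=\phi$. Whenever it holds, we have, uniformly in $\lambda$,
$$
\nu((-\infty,\lambda])=(2\pi\hbar)^{-3}\int_{a(0,\xi)\leq\lambda}\phi_1\phi\,\dd\xi+O(\hbar^{-2}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), put $\nu(f)=\tr f(A)\chi^w$. In both cases, (S2) writes $\int e^{-it\lambda/\hbar}\dd\nu(\lambda)$ as an oscillatory integral with phase $-t\tilde a/\hbar$. The integration is over $(x,\xi)$ in (a), and over $\xi$ in (b). For small $t_0$ we may take $\lambda=\tilde a$ as a coordinate. We expand the amplitude in powers of $t$, and integrate by parts in $\lambda$, which turns each factor $t$ into $-i\hbar\partial_\lambda$. This gives
\begin{equation}\label{FT}
\int e^{-it\lambda/\hbar}\dd\nu(\lambda)=(2\pi\hbar)^{-3}\int e^{-it\lambda/\hbar}e(\lambda)\dd\lambda+O(\hbar^\infty)
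\end{equation}
for $|t|\leq t_0$, also after differentiation in $t$. Here $e\sim\sum\hbar^je_j$ is smooth and compactly supported. The measure $e_0\dd\lambda$ is the image of $\chi\,\dd x\dd\xi$ under $a$ in case (a), and of $\phi_1\phi\,\dd\xi$ under $a(0,\cdot)$ in case (b). In case (a), comparison with (S1) gives $e_1=0$ and identifies $e_2$. Under the additional assumption in (a), both sides of \eqref{FT} are $O(\hbar^\infty)$ for $t_0\leq|t|\leq t_1$, by (S3) and a partition of unity. Thus \eqref{FT} holds for $|t|\leq t_1$.

Let $\varepsilon=\hbar/t_1$ and $k_\varepsilon=\varepsilon^{-1}k(\cdot/\varepsilon)$, where $\hat k\in C_c^\infty(-1,1)$ is even and equals one near $0$. Fix $\omega\asymp(1+\lambda^2)^{-1}$ with $\supp\hat\omega\subset[-1,1]$. By \eqref{FT}, we may replace $\nu$ by $(2\pi\hbar)^{-3}e\,\dd\lambda$ when it is tested against a translate of $\omega(\cdot/\varepsilon)$. If $\phi_1=\phi$, then $\nu\geq0$ and this proves \eqref{window}.

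The same replacement is allowed against $F\star k_\varepsilon$, where $F=\one_{(-\infty,\lambda]}$ or $F=\theta$. (We cut $\theta$ off smoothly below the spectrum.) In the first case $|F-F\star k_\varepsilon|\leq C\omega((\cdot-\lambda)/\varepsilon)$, and (b) follows from \eqref{window}. In the second case $|F-F\star k_\varepsilon|\leq C\varepsilon\,\omega(\cdot/\varepsilon)$. Since $\chi^w=\tilde\chi^w\chi^w\tilde\chi^w+O(\hbar^\infty)$, we have
$$
|\nu(f)|\leq\|\chi^w\|\tr\big(|f|(A)(\tilde\chi^w)^2\big)+O(\hbar^\infty)\|f\|_{L^\infty}.
$$
Applying \eqref{FT} to $(\tilde\chi^w)^2$ gives (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Weyl}]
The spin only contributes a factor $q$. Let $U_h=U+\varphi_h$, with $\varphi_h=0$ in (i) and (ii). Fix a radial decreasing $\phi_0\in C_c^\infty(\{|\xi|<2\})$ equal to one on $\{|\xi|\leq1\}$, and put $\phi(\xi)=\phi_0(\xi)-\phi_0(2\xi)$.

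\emph{Step 1: Tails.} Let $\Pi=\one(|hp|-U_h\leq\lambda)$ with $\lambda\leq\lambda_0$. Daubechies' inequality gives $\tr\Pi\leq CN$. Fix a large dyadic number $s_1$. The symbol is smooth and elliptic for $|\xi|\geq s_1/2$. Hence $(1-\phi_0(hp/s_1))\psi=O(h^\infty)$ in $H^2$ for the normalized eigenfunctions $\psi$ in the range of $\Pi$.

Let $f$ be Lipschitz and constant outside a compact set. Summing \eqref{IMS} over these eigenfunctions gives $\tr(-U_h-\lambda)f^2\Pi\leq\tr I_f\Pi$. Let $L\geq1$. The part $|x-y|>Lh$ of $I_f$ has Hilbert--Schmidt norm at most $C_fh(Lh)^{-1/2}$. On the rest we use $2|\Pi(x,y)|\leq\rho_\Pi(x)+\rho_\Pi(y)$. Therefore
\begin{equation}\label{tail}
\int(-U_h-\lambda)f^2\varrho_\Pi\leq C_fh^2\Big(L^{-1/2}+L\int_{\dist(x,\supp f)\leq Lh}\varrho_\Pi\Big).
\end{equation}
With $L=1$ and $f$ supported in $\{|x|\geq R_0-1\}$, we obtain $\int_{|x|>R_0}\varrho_\Pi\leq Ch^2$. A second application, with $L$ arbitrarily large, gives $\int_{|x|>R_0+2}\varrho_\Pi=o(h^2)$.

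\emph{Step 2: Proof of {\rm(i)} and {\rm(ii)}.} Fix $x\in\R^3$. Let $g_s=\phi_0(hp/s)\delta_x$ for dyadic $s$ with $\sqrt h\leq s\leq s_1$. By Step 1, $\Pi^\lambda(x,x)=\|\Pi^\lambda g_{s_1}\|^2+O(h^\infty)$. For the smallest $s$ we have $\|g_s\|^2\leq Csh^{-2}$.

The change of variables $y\mapsto x+sy$ turns $H$ into $sA-U(x)$. Here $A=|\hbar p|-Y$, with $\hbar=h/s^2$ and $Y(y)=(U(x+sy)-U(x))/s$. It turns $g_s-g_{s/2}$ into $s^{-3/2}\phi(\hbar p)\delta_0$. By \eqref{window},
$$
\|\one_I(H)(g_s-g_{s/2})\|^2\leq Csh^{-2}\quad\text{if }|I|\leq h/s .
$$
Summing over the smaller scales gives the same bound for $\|\one_I(H)g_s\|^2$. By the Cauchy--Schwarz inequality, \eqref{window} then holds for $\phi_1=\phi_0+\phi_0(2\,\cdot)$. Lemma \ref{lem:local}(b) yields
$$
\|\Pi^\lambda g_s\|^2-\|\Pi^\lambda g_{s/2}\|^2=(2\pi h)^{-3}\int_{|\xi|\leq U(x)+\lambda}\big(\phi_0(\xi/s)^2-\phi_0(2\xi/s)^2\big)\dd\xi+O(sh^{-2}).
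$$
Summing over $s$ proves (i).

For (ii), take $f=d$ in \eqref{tail}. By (i), the last integral there is $O(h)$ for fixed $L$. Hence $\int(cd-\lambda)d^2\varrho_{\Pi^\lambda}\leq o(h^2)$. Since $\lambda d^2\leq\frac c2d^3+Ch^3$, we get $\int d^3\varrho_{\Pi^\lambda}=o(h^2)$.

\emph{Step 3: Proof of {\rm(iii)}.} Let $\zeta\in C_c^\infty(\R^3;[0,1])$ equal one for $|x|\leq R_0+2$. By Step 1, inserting the Weyl quantization of $\zeta(x)\phi_0(\xi/s_1)$ in the trace changes it by $o(h^{-1})$. Fix a small dyadic $s_0$ and write
$$
\phi_0(\xi/s_1)=\phi_*(\xi)+\sum_{h\leq s\leq s_0}\phi(\xi/s)+\text{(a cut-off at $|\xi|\lesssim h$)},
$$
where $\phi_*(\xi)=\phi_0(\xi/s_1)-\phi_0(\xi/s_0)$. The last piece contributes $O(1)$.

For the piece $\phi(\xi/s)$ we take $\hbar=h/s$. Then $|hp|-U_h=s|\hbar p|-U_h$, and the cut-off becomes $\zeta(x)\phi(\xi)$. For small $s_0$, the symbol $s|\xi|-U_h(x)$ is bounded away from zero on its support, except when $x$ is near $\partial\Omega$. Near $\partial\Omega$ we have $|\nabla U_h|\geq c$. We apply (S1) in the first region and Lemma \ref{lem:local}(a) in the second. The piece then equals its classical value up to $O(\hbar^{-1})=O(s/h)$. These errors add up to $O(s_0/h)$.

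For the main piece $\chi=\zeta\phi_*$ we take $s=1$ and $\hbar=h$, so that $|\nabla_\xi a|=1$. Fix a large $t_1$. By Lemma \ref{lem:orbits}, the points of $\Sigma\cap\supp\chi$ which have $x\times\xi=0$, or which return to themselves at a time $t_0\leq|t|\leq t_1$, form a closed null set. So we can write $\chi=\chi'+\chi''$ with the following properties. Lemma \ref{lem:local}(a) applies to $\chi'$ with time $t_1$, for small $h$, and $\supp\chi''$ meets $\Sigma$ in a set of arbitrarily small measure. We use time $t_0$ for $\chi''$. As $t_1$ is arbitrary, the total remainder is $o(h^{-1})$.

It remains to compute $\int\theta e_2$. We integrate the two terms containing $f'''$ by parts, in $x$ and in $\xi$ respectively. Since $\zeta=1$ where it matters, this gives
$$
\int\chi f_2=-\frac1{24}\iint f''(a)\,a_{x_ix_j}\big(\phi_*a_{\xi_i\xi_j}-(\partial_i\phi_*)a_{\xi_j}\big).
$$
Let $f\to\theta$, so that $f''\to-\delta$. The angular averages of $a_{\xi_i\xi_j}$ and $\xi_i\xi_j/|\xi|^2$ are $2\delta_{ij}/(3|\xi|)$ and $\delta_{ij}/3$. Hence
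$$
\lim_{h\to0}\int\theta e_2=\frac\pi9\int_\Omega(-\Delta V)\Big(V\phi_*(V)-\frac12V^2\phi_*'(V)\Big).
$$
As $s_0\to0$, this tends to $\frac\pi9\cdot4\pi\tau_c\int V_+Q=\frac{16}{27}\pi^2\tau_c^2$. Multiplying by $q(2\pi)^{-3}$ gives $b_{\rm S}$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

Let $P=\one(H\leq0)$. For $0\leq\gamma\leq1$ we define the reduced energy and the excitation energy by
$$
\cR(\gamma)=T(\gamma)-\frac{\tau_c}2D(\varrho_\gamma),\qquad X(\gamma)=\frac1N\tr H(\gamma-P)=\frac1N\tr|H|G,
$$
where
$$
G=P^\perp\gamma P^\perp+P(1-\gamma)P=(\gamma-P)^2+\gamma-\gamma^2 .
$$
If $\tr\gamma=N$, then expanding $D$ around $Q$ and using Proposition \ref{prop:Weyl}(iii) gives
\begin{equation}\label{identity}
\cR(\gamma)=X(\gamma)+(b_{\rm S}+o(1))h^2+\int(U-V)\varrho_\gamma-\frac{\tau_c}2D(\varrho_\gamma-Q),
\end{equation}
with $o(1)$ independent of $\gamma$. The aim of this section is to control the last term by $X(\gamma)$.

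We decompose dyadically around the Fermi level. Given a small $E\geq h$, let $E_j=2^jE$ and let $J$ be the first index with $E_J>\lambda_0$. Set
$$
\Pi_{-1}=0,\qquad\Pi_j=\one(|H|\leq E_j)\quad(0\leq j<J),\qquad\Pi_J=\one(H\leq\lambda_0),\qquad\Pi_{J+1}=1 .
$$
Let $S_j=\Pi_j-\Pi_{j-1}$ and $S_+=S_{J+1}$. Let $\tilde\Pi_j=\Pi_{j-1}+\frac12S_j$ for $j\leq J$, and $\tilde\Pi_{J+1}=\Pi_J$. For any operator $A$,
\begin{equation}\label{blocks}
A=S_+AS_++\sum_{j=0}^{J+1}\big(\tilde\Pi_jAS_j+S_jA\tilde\Pi_j\big).
\end{equation}
We have $|H|\geq E_j/4$ on the range of $S_j$ for $j\geq1$. Together with Proposition \ref{prop:Weyl}(i), this gives
\begin{equation}\label{dyadic}
\|\varrho_{\tilde\Pi_j}\|_{L^1\cap L^\infty}\leq CE_j,\qquad\tr S_jG\leq CN\frac{X+E^2}{E_j},\qquad0\leq j\leq J+1 .
\end{equation}

\begin{lemma}[Response Estimate]\label{lem:response}
Let $0\leq\gamma\leq1$, and assume that $E=h+X(\gamma)^{1/2}$ is small. Then $\varrho_\gamma-Q=\sigma_1+\sigma_2$, where $\sigma_2=\varrho_{S_+\gamma S_+}\geq0$ and
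$$
\|\sigma_1\|_{L^2}\leq CE\log(1/E),\qquad\|\sigma_2\|_{L^1}+\|\sigma_2\|_{L^{4/3}}^{4/3}+T(S_+\gamma S_+)\leq CX(\gamma).
$$
Moreover,
$$
\tr(1+|hp|)G\leq CNE,\qquad\|\gamma-P\|_{\mathfrak S_1}\leq CNE^{1/2},\qquad\int_{|x|>R_0}\varrho_\gamma\leq CE^2 .
$$
\end{lemma}

\begin{proof}
Apply \eqref{blocks} to $\gamma-P$. By \eqref{dyadic} and $(\gamma-P)^2\leq G$, every test function $f$ satisfies
$$
|\tr f\tilde\Pi_j(\gamma-P)S_j|\leq\|f\tilde\Pi_j\|_{\mathfrak S_2}(\tr S_jG)^{1/2}\leq CNE\|f\|_{L^2}.
$$
There are $O(\log(1/E))$ such terms, and $\|\varrho_P-Q\|_{L^2}\leq Ch$. This bounds $\sigma_1$. On the range of $S_+$ we have $1+|hp|\leq CH$, so Daubechies' inequality bounds $\sigma_2$. Summing \eqref{dyadic} gives $\tr G\leq CNE$, and we have $|hp|\leq|H|+C$. Next,
$$
\|\gamma-P\|_{\mathfrak S_1}\leq2\|\gamma-P\|_{\mathfrak S_2}\|P\|_{\mathfrak S_2}+\tr G .
$$
The last claim follows from $\gamma\leq2\Pi_J+2S_+\gamma S_+$ and Proposition \ref{prop:Weyl}(i).
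\end{proof}

We shall use coherent states. Let $g$ be a real, $L^2$-normalized bump function of width $\sqrt h$, and let $g_{z,\xi}(x)=e^{i\xi\cdot x/h}g(x-z)$. For $t>0$ put
$$
\gamma[t]=(2\pi h)^{-3}\iint_{|\xi|<tV(z)}|g_{z,\xi}\rangle\langle g_{z,\xi}|\otimes1_{\mathbb{C}^q}\,\dd z\dd\xi .
$$
Then $0\leq\gamma[t]\leq1$, $\varrho_{\gamma[t]}=t^3Q\star g^2$ and $T(\gamma[t])\to t^4\tau_c$. In particular $X(\gamma[1])\to0$.

\begin{lemma}[States with Few Excitations]\label{lem:few}
Let $0\leq\gamma_N\leq1$ and $X(\gamma_N)\to0$.
\begin{itemize}
\item[(i)] We have $\varrho_{\gamma_N}\to Q$ in $L^1\cap L^{4/3}$ and $T(\gamma_N)\to\tau_c$.
\item[(ii)] We have $\tau_c\Ex(\gamma_N)/(2N^2)=(b_{\rm D}+o(1))h^2$. If $(\gamma_N,\alpha_N)$ is an HFB state, then $\Ex(\alpha_N)/N^2=o(h^2)$. Hence $W\to1$ and $T-\tau_cW=\cR+(b_{\rm D}+o(1))h^2$.
\item[(iii)] For fixed $\ell$, $\cM_\ell(\gamma_N)$ has a positive limit. If $\ell_N\to\infty$, then $\liminf\cM_{\ell_N}(\gamma_N)\geq\Lambda^2$. We have $\cM_{\ell_N}(\gamma_N)\to\Lambda^2$ if in addition
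\begin{equation}\label{tight}
\int_{|x|>R_0}\min\{|x|/h,\ell_N\}\,\varrho_{\gamma_N}\to0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:response}, $\varrho_{\gamma_N}\to Q$ in $L^1$. Hence $\sigma_1\to0$ in $L^1\cap L^2$ and $\sigma_2\to0$ in $L^1\cap L^{4/3}$. Also $T=X+N^{-1}\tr\theta(H)+\int U\varrho_{\gamma_N}\to\tau_c$.

(ii) By Kato's inequality, $\Ex(\gamma_N-P)+\Ex(\alpha_N)\leq\frac\pi2\tr|p|G=o(h^{-4})$. Since $\Ex^{1/2}$ is a norm, it suffices to compute $\Ex(\gamma[1])$. The function $h^3\gamma[1](x,x-hu)$ is bounded and has bounded support in $x$. It converges pointwise to $(2\pi)^{-3}\int_{|\xi|<V(x)}e^{i\xi\cdot u}\dd\xi$. The region $|u|>L$ contributes at most $1/L$ to $h^4\Ex(\gamma[1])$. Thus
$$
h^4\Ex(\gamma[1])\to\frac{q}{(2\pi)^6}\int\dd x\iint_{|\xi|,|\eta|<V(x)}\frac{4\pi\,\dd\xi\dd\eta}{|\xi-\eta|^2}=\frac{q}{4\pi^3}\int V_+^4=\frac{2\tau_c}\pi .
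$$

(iii) We have $\|\gamma_N-\gamma[1]\|_{\mathfrak S_1}=o(N)$. So for bounded continuous $f$,
$$
\frac1N\tr f(hp)\gamma_N\to\frac q{(2\pi)^3}\iint_{|\xi|<V(x)}f(\xi)\,\dd x\dd\xi .
$$
As $\ell\to\infty$, $m_\ell$ increases to $m^2/(2|\xi|)$, for which the right side equals $\Lambda^2$. This gives the first two claims.

For the last one, it remains to estimate $N^{-1}\tr B\gamma_N$, where $B=m_{\ell_N}(hp)\one(|hp|\leq\eta)$ and $\eta$ is small. Let $\one_1,\one_2,\one_3$ be the indicator functions of $\{|x|\leq R_0\}$, of $\{R_0<|x|\leq h\ell_N\}$ and of the rest. Then $B\leq3\sum_i\one_iB\one_i$. We have $\tr\one_1B\one_1\leq CN\eta^2$. On the second region we use $B\leq C|x|/h$, which is Kato's inequality in Fourier space. On the third we use $B\leq m\ell_N$. By \eqref{tight}, the total is at most $C\eta^2+o(1)$.
\end{proof}

\begin{lemma}[Upper Bound]\label{lem:upper}
Both $\tH$ and $\tM$ are at most $\tau_c+(b+o(1))h^2$.
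\end{lemma}

\begin{proof}
Let $\gamma$ be the projection onto the first $N$ eigenfunctions of $H$, and let $\mu$ be the $N$-th eigenvalue. Proposition \ref{prop:Weyl}(i) gives $\mu=O(h)$. We have $\tr H\gamma=\mu N+\tr\theta(H-\mu)$, and $\frac{q}{24\pi^2}\int(U+\mu)_+^4\geq\tau_c/3+\mu$ by convexity. So Proposition \ref{prop:Weyl}(iii) gives $X(\gamma)=o(h^2)$. By \eqref{identity} and Proposition \ref{prop:Weyl}(ii), $\cR(\gamma)\leq(b_{\rm S}+o(1))h^2$. This Slater determinant is admissible in both theories, and we conclude by Lemma \ref{lem:few}(ii).
\end{proof}

For real $\sigma$ with $D(\sigma)<\infty$, let $\Phi_\sigma=\tau_c|\cdot|^{-1}\star\sigma$ and
$$
\mathcal B(\sigma)=\min_{\mu\in\R}\int Q_1(\Phi_\sigma-\mu)^2,\qquad Q_1=\frac{q}{2\pi^2}V_+^2 .
$$

\begin{lemma}[Non-Degeneracy]\label{lem:gap}
We have $\mathcal B(\sigma)\leq\tau_cD(\sigma)$. There is $\vartheta<1$ such that $\mathcal B(\sigma)\leq\vartheta\tau_cD(\sigma)$ whenever $\sigma$ is $D$-orthogonal to $\partial_1Q,\partial_2Q,\partial_3Q$ and $3Q+x\cdot\nabla Q$.
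\end{lemma}

\begin{proof}
The form $\mathcal B$ is compact relative to $\tau_cD(\sigma)=(4\pi\tau_c)^{-1}\int|\nabla\Phi_\sigma|^2$. An eigenfunction with eigenvalue $\lambda>0$ satisfies $\lambda\sigma=Q_1(\Phi_\sigma-\mu)$ and $\int\sigma=0$. Hence $\lambda\int\sigma^2/Q_1=\tau_cD(\sigma)$. On the other hand, the second variation of \eqref{HLS} at $Q$ gives $\int\sigma^2/Q_1\geq\tau_cD(\sigma)$ for mean-zero $\sigma\in C_c(\Omega)$. By density, this extends to our eigenfunction. So $\lambda\leq1$.

We separate the angular momenta. The eigenvalue $1$ cannot occur at angular momentum at least $2$, since replacing the spherical harmonic in $\Phi_\sigma$ by one of degree $1$ would increase the Rayleigh quotient. For $\lambda=1$, the function $\Phi_\sigma-\mu$ solves $-\Delta f=4\pi\tau_cQ_1f$. In each sector, the radial equation has only one regular solution up to a factor. It is $V+x\cdot\nabla V$ at angular momentum $0$, and $V'$ at angular momentum $1$. Multiplying by $Q_1$ gives the four functions in the statement.
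\end{proof}

\begin{proposition}[Stability]\label{prop:stability}
Let $0\leq\gamma_N\leq1$, $\tr\gamma_N=N$ and $\cR(\gamma_N)\leq o(1)T(\gamma_N)$. After a translation and a dilation, we have $X(\gamma_N)\to0$ and
\begin{equation}\label{stability}
\cR(\gamma_N)\geq cX(\gamma_N)+(b_{\rm S}-o(1))h^2 .
\end{equation}
Consequently, uniformly over all $0\leq\gamma\leq1$ with $\tr\gamma=N$,
\begin{equation}\label{uniform}
\cR(\gamma)\geq(b_{\rm S}/\tau_c-o(1))h^2\,T(\gamma).
\end{equation}
In particular, $\cR\geq0$ for large $N$.
\end{proposition}

We call the translated and dilated sequence \emph{centered}.

\begin{proof}
\emph{Step 1: Compactness.} Dilate so that $T(\gamma_N)=\tau_c$, and let $\varrho=\varrho_{\gamma_N}$ and $\tilde\varrho=\varrho\star g^2$. The coherent state inequality \cite[Lemma B.3]{LY87} reads
$$
T(\gamma_N)\geq K_{\rm cl}\int\tilde\varrho^{4/3}-h\langle g,|p|g\rangle ,
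$$
and the last term is $O(\sqrt h)$. Since $\varrho$ is bounded in $L^1\cap L^{4/3}$, we have $D(\varrho-\tilde\varrho)\to0$. So $\tilde\varrho$ is an optimizing sequence for \eqref{HLS}, with mass $1$ and $D(\tilde\varrho)\to2$.

We argue as in \cite{Lio}. Since $D(\tilde\varrho)\not\to0$, vanishing is excluded. After translations, a subsequence has a weak limit $\varrho_\infty$ in $L^{4/3}$ with mass $\nu>0$. Let $\varrho'$ be the restriction of $\tilde\varrho$ to a ball whose radius grows so slowly that $\int\varrho'\to\nu$ and $D(\varrho'-\varrho_\infty)\to0$. Let $\varrho''=\tilde\varrho-\varrho'$. Then $D(\varrho',\varrho'')\to0$, and \eqref{HLS} gives
$$
\int(\varrho')^{4/3}+\int(\varrho'')^{4/3}\leq\nu^{2/3}\int(\varrho')^{4/3}+(1-\nu)^{2/3}\int(\varrho'')^{4/3}+o(1).
$$
This forces $\nu=1$ and $D(\varrho'')\to0$. So $\varrho_\infty$ is an optimizer satisfying \eqref{norm}, that is, a translate of $Q$. This applies to every subsequence. Hence $D(\varrho-Q)\to0$ after translations, along the whole sequence.

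Now choose the translate and dilate of $Q$ which is closest to $\varrho$ in the norm $D^{1/2}$, and undo this translation and dilation on $\gamma_N$. Then $\sigma=\varrho-Q$ satisfies $D(\sigma)\to0$ and the orthogonality conditions of Lemma \ref{lem:gap}. By \eqref{identity}, $X=X(\gamma_N)\to0$.

\emph{Step 2: High frequencies.} Let $E=h+X^{1/2}$, $K=\log^2(1/E)$ and $\sigma_K=\one(|p|\leq K)\sigma$. By Lemma \ref{lem:response} and \eqref{HLS},
\begin{equation}\label{high}
D(\sigma-\sigma_K)\leq CK^{-2}\|\sigma_1\|_{L^2}^2+2D(\sigma_2)=o(E^2).
\end{equation}
Moreover, $D(\sigma_1)\leq C\|\sigma_1\|_{L^1}^{4/3}\|\sigma_1\|_{L^2}^{2/3}$, so that $D(\sigma)\leq CE^{1/2}$.

\emph{Step 3: Low frequencies.} Let $\varphi=\Phi_{\sigma_K}-\mu$, where $\mu$ is optimal in $\mathcal B(\sigma_K)$. We have $\|\partial^\alpha\varphi\|_{L^\infty}\leq C_\alpha K^{|\alpha|+1/2}D(\sigma)^{1/2}\to0$, so Proposition \ref{prop:Weyl}(iii) applies to $\varphi$. By Sobolev's inequality, $\int_{|x|\leq R_0}\varphi^2\leq CD(\sigma)$. Taylor's formula gives
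$$
\frac{q}{24\pi^2}\int(U+\varphi)_+^4=\frac{\tau_c}3+\int Q\varphi+\frac12\mathcal B(\sigma_K)+o(D(\sigma)).
$$
We insert this in $\tr H\gamma_N\geq\tr\theta(H-\varphi)+\tr\varphi\gamma_N$, and use $\int\sigma=0$. This yields
$$
X\geq\tau_cD(\sigma_K)-\frac12\mathcal B(\sigma_K)-o(D(\sigma)+h^2).
$$
Fix $\vartheta'\in(\vartheta,1)$. By \eqref{high} and Lemma \ref{lem:gap},
$$
X\geq(2-\vartheta')\frac{\tau_c}2D(\sigma)-o(X+h^2).
$$
Since $2-\vartheta'>1$, inserting this in \eqref{identity} proves \eqref{stability}.

Finally, \eqref{uniform} is invariant under translations and dilations. A sequence violating it could be centered, which would contradict \eqref{stability} and Lemma \ref{lem:few}(i).
\end{proof}

\section{Blow-Up of the HFB Minimizers}\label{sec:HFB}

In this section $\tau_*=\tH$ and $\cE_0=T-\tau_*W$. Thus $\cE_0\geq0$ on HFB states with $\tr\gamma=N$.

\begin{proof}[Proof of Theorem \ref{thm:threshold} for the HFB theory]
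Let $0<\varepsilon_N\leq h^3$ be arbitrary. Choose states with $\tr\gamma_N=N$ and $\cE_0\leq\varepsilon_NW$. Kato's inequality gives $W\leq\frac12D(\varrho_{\gamma_N})+\frac\pi4h^2T\leq CT$. With Lemma \ref{lem:upper}, we get $\cR(\gamma_N)\leq Ch^2T(\gamma_N)$. So we may center the sequence. By Proposition \ref{prop:stability} and Lemma \ref{lem:few}, $W\to1$ and
$$
(\tau_*-\tau_c+\varepsilon_N)W\geq T-\tau_cW\geq cX(\gamma_N)+(b-o(1))h^2 .
$$
Together with Lemma \ref{lem:upper}, this proves the expansion of $\tau_*$. It also shows that $X(\gamma_N)=o(h^2)$.
\end{proof}

These states will be our trial states. Since $\delta_N$ may be arbitrarily small, we need a decay estimate whose error is as small as we like.

\begin{lemma}[Decay Estimate]\label{lem:decay}
For large $N$, the centered states above satisfy
$$
\mu(R):=\int_{|x|>R}\varrho_{\gamma_N}\leq C\big(h^2R^{-2}+\varepsilon_N\big)\quad\text{for all }R\geq R_0 .
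$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:response} gives $\mu(R_0)\leq Ch^2$, so we may assume that $R$ is large. Let $\chi^2+\zeta^2=1$ be a smooth partition at scale $R$, with $\chi=1$ for $|x|\leq R$ and $\chi=0$ for $|x|\geq2R$. Drop the index $N$. The pair $(\gamma',\alpha')=(\chi\gamma\chi,\chi\alpha\chi)$ is an HFB state of trace $(1-n)N$, where $n=\int\zeta^2\varrho_\gamma\geq\mu(2R)$.

\emph{Step 1: Putting the mass back.} Let $\gamma_1=\gamma[2^{1/3}]$, which has trace $2N$, and let $t=n/(1+n)$. The state $(1-t)(\gamma',\alpha')+t(\gamma_1,0)$ has trace $N$, so its energy $\cE_0$ is non-negative. We use the concavity of $-D$, and Kato's inequality for the exchange and pairing terms. This gives
$$
0\leq\cE_0(\gamma',\alpha')+t\Big(T(\gamma_1)-T(\gamma')-\tau_*D(\varrho_{\gamma'},\varrho_{\gamma_1}-\varrho_{\gamma'})+Ch^2\Big).
$$
Uniformly in $R$, we have $\varrho_{\gamma'}\to Q$ in $L^1\cap L^{4/3}$. Since $X(\gamma')\geq0$, it follows that $T(\gamma')\geq\tau_c-o(1)$. So the bracket is at most $(2^{4/3}-3)\tau_c+o(1)$, and
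$$
\cE_0(\gamma',\alpha')\geq\tau_cn/5 .
$$

\emph{Step 2: Localization.} Let $T''=T(\zeta\gamma\zeta)$. The operator $I_\chi+I_\zeta$ has norm at most $Ch/R$, and its kernel vanishes when $|x|,|y|\leq R$. By \eqref{IMS} and the Cauchy--Schwarz inequality,
$$
T(\gamma)\geq T(\gamma')+T''-ChR^{-1}\mu(R)^{1/2}.
$$
From $1-\chi(x)^2\chi(y)^2\leq\zeta(x)^2+\zeta(y)^2$ and Kato's inequality, we get
$$
W(\gamma,\alpha)-W(\gamma',\alpha')\leq D(\zeta^2\varrho_\gamma,Q+\sigma_1+\sigma_2)+Ch^2T'' .
$$
The term with $Q$ is at most $n/R$. The term with $\sigma_1$ is $o(1)n$, because $\sigma_1\to0$ in $L^1\cap L^2$. By Kato's inequality, the term with $\sigma_2$ is at most $C\|\sigma_2\|_{L^1}h^{-1}T''\leq ChT''$.

For large $R$ and $N$, the two steps give $2\varepsilon_N\geq\tau_cn/10-ChR^{-1}\mu(R)^{1/2}$. Hence
$$
\mu(2R)\leq\tfrac18\mu(R)+C(h^2R^{-2}+\varepsilon_N),
$$
and the lemma follows by iteration.
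\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HFB}]
\emph{Step 1: Upper bound.} We know that $\delta_N\to0$. Take the states above with $\varepsilon_N=h^3\delta_N$, and let $\ell_N=\Lambda\delta_N^{-1/2}$. By Lemma \ref{lem:decay}, the integral in \eqref{tight} is at most $C(h+\varepsilon_N\ell_N)\to0$. By \eqref{dilate} and Lemma \ref{lem:few}, the dilated states have energy at most
$$
\ell_N(\delta_N+\varepsilon_N)W+\ell_N^{-1}(\Lambda^2+o(1))=(2\Lambda+o(1))\delta_N^{1/2}.
$$

\emph{Step 2: Lower bound and convergence.} Take any states of trace $N$ with energy $e_N\leq(2\Lambda+o(1))\delta_N^{1/2}$. Then $\tau_NW\geq m-e_N$ and $T\leq\tau_NW+e_N=(\tau_c+o(1))W$. Hence $\cR\leq o(1)T$. By Proposition \ref{prop:stability}, our states are, up to translations, the dilations by some $\ell_N$ of a centered sequence $(\tilde\gamma_N,\tilde\alpha_N)$. By \eqref{dilate} and $\cE_0\geq0$,
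$$
e_N\geq\ell_N\delta_NW(\tilde\gamma_N,\tilde\alpha_N)+\ell_N^{-1}\cM_{\ell_N}(\tilde\gamma_N).
$$
The function $\ell^{-1}m_\ell$ decreases in $\ell$, and $e_N\to0$. So Lemma \ref{lem:few}(iii) forces $\ell_N\to\infty$. The same lemma then gives
$$
e_N\geq(1-o(1))\big(\ell_N\delta_N+\Lambda^2\ell_N^{-1}\big).
$$
This proves \eqref{energy}, and shows that $\ell_N\delta_N^{1/2}\to\Lambda$. Since $\varrho_{\tilde\gamma_N}\to Q$ in $L^1\cap L^{4/3}$, we obtain \eqref{profile}.
\end{proof}

\section{Blow-Up in the Many-Body Theory}\label{sec:MB}

Now $\tau_*=\tM$ and $\cE_0(\Psi)=T(\Psi)-\tau_*W(\Psi)\geq0$. A wave function may be a superposition of translated and dilated stars, so $W(\Psi)$ need not be close to its direct part. We remove such superpositions in two stages: first by freezing a few particles, then by a fine partition of unity.

For a ball $B=B(z,r)$, let $n_B$ be the number of particles in $B$, and write $\dd B=r^{-5}\dd r\dd z$. We use the formula $|x-y|^{-1}=\pi^{-1}\int\one_B(x)\one_B(y)\dd B$ of Fefferman and de la Llave \cite{FL}. We also use the inequality of Lieb and Yau \cite[Theorem 5]{LY88}: for fermions with $q$ spin states,
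\begin{equation}\label{neighbor}
\sum_i|p_i|\geq cq^{-1/3}\sum_i\Big(\min_{j\neq i}|x_i-x_j|\Big)^{-1}.
\end{equation}

\begin{lemma}[Sparsely Occupied Balls]\label{lem:balls}
For fermions and $k\geq2$,
$$
\int n_B(n_B-1)\one(n_B\leq k)\dd B\leq Ck^{2/3}\sum_i|p_i| .
$$
In particular, $\sum_{i<j}|x_i-x_j|^{-1}\leq Ck^{2/3}\sum_i|p_i|$ for at most $k$ particles, and $W\leq CT$.
\end{lemma}

\begin{proof}
Let $I(j)=\int n_B\one(n_B\geq j)\dd B$. By \eqref{neighbor}, $I(2)\leq C\sum|p_i|$. Let $j\geq16$ and $\lambda=(16/j)^{1/3}$. If $n_B\geq j$ for $B=B(z,r)$, then
$$
\int_{B(z,2r)}\big(n_{B(z',\lambda r)}-1\big)_+\dd z'\geq|B|(\lambda^3n_B-8)\geq\tfrac12\lambda^3|B|n_B .
$$
Dividing by $|B|$ and integrating over $B$ gives $I(j)\leq16\lambda I(2)$. The integral in the lemma is at most $\sum2jI(j)$, where $j$ runs over the powers of two in $[2,k]$.
\end{proof}

Let $M=\lfloor N^{1/6}\rfloor$. Let $Z$ be the positions and spins of the last $M$ particles, distributed according to $|\Psi|^2$. Let $\Psi_Z$ be the normalized conditional wave function of the other $n=N-M$ particles. Functionals of $\Psi_Z$ are defined with $n$ in place of $N$.

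\begin{lemma}[Freezing Particles]\label{lem:freeze}
We have $\E T(\Psi_Z)=(1+O(h^{5/2}))T(\Psi)$, the same for $W$, and
$$
\E\cR(\Psi_Z)\leq T(\Psi)-\tau_cW(\Psi)+Ch^{1/5}T(\Psi).
$$
\end{lemma}

\begin{proof}
The first claims follow from the symmetry of $|\Psi|^2$ and from $M/N\leq h^{5/2}$. For the last one, fix $B$ and let $I_i=\one_B(x_i)$. Let $\hat\nu$ be the fraction of the frozen particles lying in $B$, and put $\nu=\hat\nu\one(M\hat\nu\geq2)$. Since $\nu$ depends only on $Z$,
$$
\E I_1I_2-\E\Big(\int_B\varrho_{\Psi_Z}\Big)^2\leq\E\big(I_1I_2-2I_1\nu+\nu^2\big).
$$
We estimate the right side conditionally on $n_B$. Then $I_1$ has mean $e_1=n_B/N$, and $I_1I_2$ has mean $e_2=n_B(n_B-1)/(N(N-1))$. From $\nu^2\leq2\hat\nu(\hat\nu-1/M)$ we get the bound $3e_2$. From $\hat\nu-1/M\leq\nu\leq\hat\nu$ we get the bound $3e_1/M$.

We use the first bound when $n_B\leq k$. When $n_B>k$, we use the second together with $e_1\leq Ce_2N/k$. Integrating over $B$ and applying Lemma \ref{lem:balls}, we find
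$$
\langle|x_1-x_2|^{-1}\rangle_\Psi-\E D(\varrho_{\Psi_Z})\leq C\Big(\Big(\frac kN\Big)^{2/3}+\frac N{kM}\Big)T(\Psi).
$$
The choice $k=NM^{-3/5}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold} for the many-body theory]
For $1/5\leq s\leq2$, consider the statement
\begin{itemize}
\item[(P$_s$)] for all large $N$, there is a normalized $\Psi$ with $\cE_0(\Psi)\leq Ch^{5/2}$ and $X(\Psi)\leq Ch^s$.
\end{itemize}
We prove (P$_2$) by a finite induction, and then deduce the lower bound on $\tau_*$.

\emph{Step 1: Proof of {\rm(P$_{1/5}$)}.} Take $\Psi$ with $\cE_0(\Psi)\leq h^3T(\Psi)$. By adding far away particles, one sees that the critical value of $\kappa$ is non-increasing in the particle number. Thus $\tau_c^{\rm MB}(n)\geq(n/N)^{2/3}\tau_*$. Lemmas \ref{lem:upper} and \ref{lem:freeze} give
$$
\E\big(h^{-5/2}\cE_0(\Psi_Z)+h^{-1/5}\cR(\Psi_Z)\big)\leq C\,\E T(\Psi_Z).
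$$
Both terms on the left are non-negative, by \eqref{uniform}. So some $Z$ satisfies $\cE_0\leq Ch^{5/2}T$ and $\cR\leq Ch^{1/5}T$. We center these states and apply \eqref{stability}. Every large integer is of the form $N-\lfloor N^{1/6}\rfloor$, so (P$_{1/5}$) holds.

In Steps 2--5, $\Psi$ is given by (P$_s$), and we use \eqref{blocks}--\eqref{dyadic} with $E=h$. We write $\dd\Gamma$ for second quantization and $a,a^*$ for the annihilation and creation operators. Sums over spins are implicit.

\emph{Step 2: Few particles have high energy.} Let $\mathcal N_+=\dd\Gamma(S_+)$ and $k=h^{1/6}N$. Then $\langle\mathcal N_+\rangle_\Psi\leq CNX=o(k)$. Take smooth functions with $f_1^2+f_2^2=1$, where $f_1=1$ on $[0,k/2]$, $f_1=0$ on $[k,\infty)$, and $|f_i'|\leq C/k$. Let $\Psi_j=\one(\mathcal N_+=j)\Psi$. The non-negative quadratic form $\cE_0$ couples $\Psi_i$ and $\Psi_j$ only if $|i-j|\leq2$. Hence
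$$
\cE_0(f_1(\mathcal N_+)\Psi)+\cE_0(f_2(\mathcal N_+)\Psi)\leq\cE_0(\Psi)+Ck^{-2}\sum_j\cE_0(\Psi_j).
$$
The last sum is bounded, since $\cE_0\leq X+C$ as quadratic forms and $\dd\Gamma(H)$ commutes with $\mathcal N_+$. Also $k^{-2}\leq h^5$ and $\|f_1(\mathcal N_+)\Psi\|\to1$. So we may replace $\Psi$ by the normalized $f_1(\mathcal N_+)\Psi$, and assume that $\mathcal N_+\leq k$.

Put $a_x^+=a(S_+\delta_x)$. We apply Lemma \ref{lem:balls} to the particles in the range of $S_+$, and then Lemma \ref{lem:response}. With $X=X(\Psi)$, this gives
\begin{equation}\label{top}
\frac1{N^2}\iint\frac{\|a_x^+a_y^+\Psi\|^2}{|x-y|}\dd x\dd y\leq C\Big(\frac kN\Big)^{2/3}X=Ch^{1/9}X .
\end{equation}

\emph{Step 3: The short-range interaction.} Fix $L\geq1$ and let $r=Lh$. Write $|x|^{-1}=w+v$, where $w(x)={\rm erf}(|x|/r)/|x|$. Both $w$ and $v$ are non-negative and positive definite. We have $w\leq w(0)\leq2/r$ and $\int v=\pi r^2$. Let $D_w$ and $D_v$ be the corresponding parts of $D$, and let
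$$
W_v=\frac1{N^2}\iint v(x-y)\|a_xa_y\Psi\|^2\dd x\dd y .
$$
Below, the constant in the terms $C/L$ does not depend on $L$.

Decompose $a_x=a_x^-+a_x^0+a_x^+$, where $a_x^-=a(P\delta_x)$. The operators $a_x^-$ and $a_x^0$ have norm at most $CN^{1/2}$. Each term of $a_xa_y$, other than $a_x^-a_y^-$ and $a_x^+a_y^+$, is up to a sign such a bounded operator times $a^0$ or $a^+$. Its contribution to $W_v$ is therefore at most $Cr^2N^{-1}\tr G=o(h^2)$. The term $a_x^+a_y^+$ is bounded by \eqref{top}.

For the remaining term we use $\|a(f)a(f')\|^2\leq\|f\|^2\|f'\|^2-|\langle f,f'\rangle|^2$. By Lemma \ref{lem:few}(ii), its contribution is at most
$$
D_v(\varrho_P)-\frac{\Ex(P)-w(0)\tr P}{N^2}\leq D_v(Q)-\Big(\frac{2b_{\rm D}}{\tau_c}-\frac CL-o(1)\Big)h^2 ,
$$
which is $O(h^2)$. Furthermore, $D_v(\varrho_\Psi)\geq2D_v(\varrho_\Psi,Q)-D_v(Q)=D_v(Q)+o(h^2)$. We combine the terms by the triangle inequality for $W_v^{1/2}$, using $(y+z)^2\leq(1+\eta)y^2+(1+\eta^{-1})z^2$ with $\eta=h^{1/90}$ for the term \eqref{top}. This gives
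\begin{equation}\label{short}
W_v\leq D_v(\varrho_\Psi)-\Big(\frac{2b_{\rm D}}{\tau_c}-\frac CL-o(1)\Big)h^2+Ch^{1/10}X .
\end{equation}

\emph{Step 4: All but a few modes fluctuate little.} Write $w=u\star u$ with $u\in L^2$ real and even. Let $\omega=\sum_j\varrho_{\tilde\Pi_j}/E_j$. By \eqref{dyadic}, $\|\omega\|_{L^1\cap L^\infty}\leq C\log(1/h)$. The non-negative operator $e\mapsto u\star(\omega\,(u\star e))$ has squared Hilbert--Schmidt norm
$$
\iint\omega(x)w(x-y)^2\omega(y)\dd x\dd y\leq C\log^2(1/h).
$$
Let $l_0=\lceil h^{-1/4}\rceil$. Take a real orthonormal eigenbasis $(e_l)$ in which the $l_0$ largest eigenvalues come first, and put $f_l=u\star e_l$. Then $\sum_lf_l(x)f_l(y)=w(x-y)$. The functions $\omega^{1/2}f_l$ are orthogonal, and their squared norms are at most $Ch^{1/8}\log(1/h)$ for $l>l_0$. Let $F_l=N^{-1}\sum_if_l(x_i)$. We claim that
\begin{equation}\label{variance}
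\sum_{l>l_0}\big\|(F_l-N^{-1}\tr f_lP)\Psi\big\|^2\leq Ch^{1/9}(X+h^2)+\frac CLh^2 .
\end{equation}

By \eqref{blocks}, $f_l=S_+f_lS_++B_l+B_l^*$, where
$$
B_l=\sum_j\big(\tilde\Pi_jf_lS_jP^\perp+PS_jf_l\tilde\Pi_j\big).
$$
Normal ordering and \eqref{top} give
$$
\frac1{N^2}\sum_l\|\dd\Gamma(S_+f_lS_+)\Psi\|^2\leq Ch^{1/9}X+\frac{w(0)}N,
$$
and $w(0)/N\leq2h^2/L$. Next, let $A_l=\dd\Gamma(B_l)-\tr B_lP$. Then $A_l\Psi=\int f_l(x)\Xi(x)\dd x$, where
$$
\Xi(x)=\sum_j\Big(a^*(\tilde\Pi_j\delta_x)a(S_jP^\perp\delta_x)-a(\tilde\Pi_j\delta_x)a^*(S_jP\delta_x)\Big)\Psi .
$$
We have $\|\Xi(x)\|\leq C\sum_j\rho_{\tilde\Pi_j}(x)^{1/2}\rho_{S_jGS_j}(x)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{dyadic},
$$
\int\frac{\|\Xi\|^2}{\omega}\leq CN\sum_jE_j\tr S_jG\leq CN^2(X+h^2)\log(1/h).
$$
Bessel's inequality now gives $\sum_{l>l_0}\|A_l\Psi\|^2\leq CN^2h^{1/9}(X+h^2)$. Finally,
$$
\|A_l^*\Psi\|^2-\|A_l\Psi\|^2=\langle\dd\Gamma([B_l,B_l^*])\rangle_\Psi\leq\|B_l\|_{\mathfrak S_2}^2\leq4\tr f_l^2\Pi_J .
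$$
The sum of the right side over $l$ is $4w(0)\tr\Pi_J\leq CN^2h^2/L$. This proves \eqref{variance}.

\emph{Step 5: Fixing the remaining modes.} Let $F=(F_1,\dots,F_{l_0})$ and $\varsigma^2=h^{5/2}$. For $y\in\R^{l_0}$ put
$$
\chi_y=(2\pi\varsigma^2)^{-l_0/4}e^{-|F-y|^2/(4\varsigma^2)},\qquad\Psi_y=\frac{\chi_y\Psi}{\|\chi_y\Psi\|}.
$$
We have $\int\chi_y^2\dd y=1$. Let $\E$ denote the average with respect to $\|\chi_y\Psi\|^2\dd y$. Then $\E|\Psi_y|^2=|\Psi|^2$, so functions of the positions keep their expectation on average.

Suppose that one particle is moved by $z$, changing $F$ to $F'$ and $\chi_y$ to $\chi_y'$. Then
$$
1-\int\chi_y\chi_y'\dd y=1-e^{-|F-F'|^2/(8\varsigma^2)}\leq\frac{w(0)-w(z)}{4N^2\varsigma^2}\leq\frac{C\min\{|z|^2r^{-3},r^{-1}\}}{N^2\varsigma^2}.
$$
So \eqref{IMS}, applied in each variable, gives
\begin{equation}\label{cost}
|\E T(\Psi_y)-T(\Psi)|\leq\frac{Ch}{N^2\varsigma^2r^2}\leq Ch^{5/2}.
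\end{equation}

We have $2W(\Psi)\leq\sum_l\langle F_l^2\rangle_\Psi+W_v$ and $\sum_l\langle F_l\rangle_{\Psi_y}^2=D_w(\varrho_{\Psi_y})$. For $l\leq l_0$, the variance of $F_l$ in $\Psi_y$ is at most $\langle(F_l-y_l)^2\rangle_{\Psi_y}$, whose average is $\varsigma^2$. These modes contribute $l_0\varsigma^2=o(h^2)$. The averaged variances of the other modes are bounded by \eqref{variance}. By convexity, $D_v(\varrho_\Psi)\leq\E D_v(\varrho_{\Psi_y})$. Combining these facts with \eqref{short} and \eqref{cost}, and using $\cE_0(\Psi)\leq Ch^{5/2}$, we arrive at
\begin{equation}\label{key}
\E\cR(\Psi_y)\leq(\tau_*-\tau_c)W(\Psi)-\Big(b_{\rm D}-\frac CL-o(1)\Big)h^2+Ch^{1/10}X .
\end{equation}

\emph{Step 6: Conclusion.} Take $L=1$ and $s'=\min\{2,s+1/10\}$. By \eqref{key}, \eqref{cost} and Lemma \ref{lem:upper},
$$
\E\cR(\Psi_y)\leq Ch^{s'},\qquad\E\cE_0(\Psi_y)\leq Ch^{5/2},\qquad\E X(\Psi_y)\leq Ch^s .
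$$
The three quantities are non-negative, so some $y$ satisfies the three bounds with larger constants. For this state $T\to\tau_c$, by Lemma \ref{lem:few}. Centering it therefore involves a dilation which tends to one, and \eqref{stability} gives (P$_{s'}$). After finitely many steps we reach (P$_2$).

For $s=2$, the last term of \eqref{key} is $o(h^2)$. By \eqref{uniform} and \eqref{cost}, $\E\cR(\Psi_y)\geq(b_{\rm S}-o(1))h^2$. Hence
$$
(\tau_*-\tau_c)W(\Psi)\geq(b-C/L-o(1))h^2 .
$$
For large $L$ this shows that $\tau_*>\tau_c$. So $\tau_*\to\tau_c$ and $W(\Psi)=(T-\cE_0)/\tau_*\to1$. Letting $N\to\infty$ and then $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MB}]
\emph{Step 1: Upper bound.} Take $\Psi$ from (P$_2$), and let $\ell_N=\Lambda\delta_N^{-1/2}$. Since $h^{5/2}=o(\delta_N)$, we have $\ell_Nh^2\to0$. So \eqref{tight} follows from Lemma \ref{lem:response}. By \eqref{dilate}, the dilated state has energy
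$$
\ell_N\big(\delta_NW+O(h^{5/2})\big)+\ell_N^{-1}(\Lambda^2+o(1))=(2\Lambda+o(1))\delta_N^{1/2}.
$$

\emph{Step 2: Lower bound.} Let $\Psi$ have energy $e_N\leq(2\Lambda+o(1))\delta_N^{1/2}$. Since $W\leq T/\tau_*$, we have $e_N\geq\delta_NT/\tau_*+\cM_1$. In particular, $T(\Psi)\leq C\delta_N^{-1/2}$ and $T-\tau_cW\leq o(\delta_N^{-1/2})$. We freeze particles as in Lemma \ref{lem:freeze}. As $m_1$ is decreasing, we obtain
\begin{equation}\label{average}
e_N\geq(1-o(1))\,\E\big(\delta_NT(\Psi_Z)/\tau_c+\cM_1(\Psi_Z)\big),\qquad\E\cR(\Psi_Z)=o(\delta_N^{-1/2}).
\end{equation}
Jensen's inequality gives $\cM_1\geq\sqrt{T^2+m^2}-T$. So for each $\eta>0$, the event $T(\Psi_Z)\leq\eta\delta_N^{-1/2}$ has probability at most $C\eta+o(1)$. Therefore $T(\Psi_Z)\to\infty$ and $\cR(\Psi_Z)/T(\Psi_Z)\to0$, uniformly on events whose probability tends to one.

Proposition \ref{prop:stability} and Lemma \ref{lem:few} apply to every sequence of choices of $Z$ in these events, and hence uniformly. So $\Psi_Z$ is a translate of the dilation of a centered state $\tilde\Psi_Z$ by $\ell_Z=(1+o(1))T(\Psi_Z)/\tau_c$. The bracket in \eqref{average} is then at least $(1-o(1))(\delta_N\ell_Z+\Lambda^2/\ell_Z)$. It follows that $e_N\geq(2\Lambda-o(1))\delta_N^{1/2}$, and that $\delta_N^{1/2}\ell_Z\to\Lambda$ in probability.

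\emph{Step 3: Convergence.} Let $P_i$ be the projection $P$ acting on the $i$-th particle. By Lemma \ref{lem:response},
$$
\|(1-P_1\cdots P_k)\tilde\Psi_Z\|^2\leq\frac kn\tr G\to0 .
$$
The $k$-particle marginal of $|P_1\cdots P_k\tilde\Psi_Z|^2$ equals
$$
\frac{(n-k)!}{n!}\|a^-_{x_1}\cdots a^-_{x_k}\tilde\Psi_Z\|^2\leq(1+o(1))\prod_{i=1}^k\varrho_P(x_i).
$$
Its mass tends to one, and $\varrho_P\to Q$ in $L^1$. So the $k$-particle marginal of $|\tilde\Psi_Z|^2$ converges to $Q^{\otimes k}$ in $L^1$. We undo the dilation and the translation, and average over $Z$. This gives the claim, with $\pi_N$ the law of the rescaled translation vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} V.~Bach, E.~H. Lieb, and J.~P. Solovej, {\em Generalized Hartree--Fock theory and the Hubbard model}, Journal of Statistical Physics, 76 (1994), pp.~3--89.

\bibitem{Cha} S.~Chandrasekhar, {\em The maximum mass of ideal white dwarfs}, Astrophysical Journal, 74 (1931), pp.~81--82.

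\bibitem{CGNO} B.~Chen, Y.~Guo, P.~T. Nam, and D.~H. Ou Yang, {\em Mass-critical neutron stars in the Hartree--Fock and Hartree--Fock--Bogoliubov theories}, arXiv:2504.16462 (2025).

\bibitem{CGNO2} B.~Chen, Y.~Guo, P.~T. Nam, and D.~H. Ou Yang, {\em Pseudo-relativistic fermionic systems with attractive Yukawa potential}, arXiv:2601.19751 (2026).

\bibitem{Dau} I.~Daubechies, {\em An uncertainty principle for fermions with generalized kinetic energy}, Communications in Mathematical Physics, 90 (1983), pp.~511--520.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, {\em Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin, {\em The spectrum of positive elliptic operators and periodic bicharacteristics}, Inventiones Mathematicae, 29 (1975), pp.~39--79.

\bibitem{FL} C.~Fefferman and R.~de~la Llave, {\em Relativistic stability of matter I}, Revista Matem\'atica Iberoamericana, 2 (1986), pp.~119--213.

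\bibitem{FS} C.~Fefferman and L.~A. Seco, {\em On the Dirac and Schwinger corrections to the ground-state energy of an atom}, Advances in Mathematics, 107 (1994), pp.~1--185.

\bibitem{FHLS} R.~L. Frank, T.~Hoffmann-Ostenhof, A.~Laptev, and J.~P. Solovej, {\em Hardy inequalities for large fermionic systems}, Journal of Spectral Theory, 14 (2024), pp.~805--835.

\bibitem{FLLS} R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer, {\em A positive density analogue of the Lieb--Thirring inequality}, Duke Mathematical Journal, 162 (2013), pp.~435--495.

\bibitem{Gra} A.~Gracia-Saz, {\em The symbol of a function of a pseudodifferential operator}, Annales de l'Institut Fourier, 55 (2005), pp.~2257--2284.

\bibitem{GS} G.~M. Graf and J.~P. Solovej, {\em A correlation estimate with applications to quantum systems with Coulomb interactions}, Reviews in Mathematical Physics, 6 (1994), pp.~977--997.

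\bibitem{HPR} C.~Hainzl, M.~Porta, and F.~Rexze, {\em On the correlation energy of interacting fermionic systems in the mean-field regime}, Communications in Mathematical Physics, 374 (2020), pp.~485--524.

\bibitem{Her} I.~W. Herbst, {\em Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Communications in Mathematical Physics, 53 (1977), pp.~285--294.

\bibitem{Ivr} V.~Ivrii, {\em Asymptotics of the ground state energy in the relativistic settings}, arXiv:1707.07014 (2017).

\bibitem{LL} E.~Lenzmann and M.~Lewin, {\em Minimizers for the Hartree--Fock--Bogoliubov theory of neutron stars and white dwarfs}, Duke Mathematical Journal, 152 (2010), pp.~257--315.

\bibitem{Lev} J.-M. L\'evy-Leblond, {\em Nonsaturation of gravitational forces}, Journal of Mathematical Physics, 10 (1969), pp.~806--812.

\bibitem{LO} E.~H. Lieb and S.~Oxford, {\em Improved lower bound on the indirect Coulomb energy}, International Journal of Quantum Chemistry, 19 (1981), pp.~427--439.

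\bibitem{LY87} E.~H. Lieb and H.-T. Yau, {\em The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Communications in Mathematical Physics, 112 (1987), pp.~147--174.

\bibitem{LY88} E.~H. Lieb and H.-T. Yau, {\em The stability and instability of relativistic matter}, Communications in Mathematical Physics, 118 (1988), pp.~177--213.

\bibitem{Lio} P.-L. Lions, {\em The concentration-compactness principle in the calculus of variations. The locally compact case, Part I}, Annales de l'Institut Henri Poincar\'e (C), 1 (1984), pp.~109--145.

\bibitem{Ngu-Ch} D.-T. Nguyen, {\em Blow-up profile of neutron stars in the Chandrasekhar theory}, Journal of Mathematical Physics, 60 (2019), p.~071508.

\bibitem{Ngu-HFB} D.-T. Nguyen, {\em Blow-up profile of neutron stars in the Hartree--Fock--Bogoliubov theory}, arXiv:1903.10062 (2019).

\bibitem{Rob} D.~Robert, {\em Autour de l'approximation semi-classique}, Birkh\"auser, 1987.

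\bibitem{Zwo} M.~Zworski, {\em Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
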